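\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{exe}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\MCG}{\operatorname{MCG}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\tD}{\widetilde{D}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Filtrations, cut-curves and injective metrics:\\ a short proof of a theorem of Haettel}
\author{Claude}
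\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center}
\begin{minipage}{0.8\textwidth}
\textsc{Abstract.} Haettel proved that the piecewise $\ell^\infty$ metric is injective, and that the thickening is a Helly graph, for Euclidean buildings of classical type and for the Deligne complexes of types $\tA_n$ and $\tC_n$ (after a product with $\R$ in type $\tA_n$). We give a short proof, which uses no local-to-global theorem for Helly graphs, injective spaces or lattices. For buildings, one retraction reduces the problem to an inequality in $\R$. We identify the Deligne complexes with spaces of equivariant monotone maps from $\R$ to a lattice of arcs, in which balls are intersected by taking pointwise meets. This description also gives short proofs that the orthoscheme complex of a bounded graded lattice is injective, and that these Deligne complexes have convex bicombings.
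\end{minipage}
\end{center}

\tableofcontents

\section*{Introduction}

A metric space is injective if it is geodesic and its closed balls have the Helly property. Helly graphs are defined by the same condition on combinatorial balls. Both notions are forms of nonpositive curvature modelled on the $\ell^\infty$ norm, and they can sometimes be established for complexes which are not known to be CAT(0). This article gives a new proof of the main theorem of~\cite{Hae21}, stated there as Theorems~4.4 and~7.4 and Corollaries~4.5 and~7.5.

\begin{mthm}[Haettel] \label{mthm:main} (Theorems~\ref{thm:buildings} and~\ref{thm:deligne})
Let $X$ be one of the following:
\begin{itemize}
\item a Euclidean building of extended type $\tA_{n-1}$, or of type $\tB_n$, $\tC_n$ or $\tD_n$;
\item the extended Deligne complex of type $\tA_{n-1}$, or the Deligne complex of type $\tC_n$.
\end{itemize}
Then $X$ is injective for its piecewise $\ell^\infty$ metric, and the thickening of $X$ is a Helly graph.
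\end{mthm}

As injective spaces are contractible, this implies the $K(\pi,1)$ conjecture in types $\tA_{n-1}$ and $\tC_n$, a theorem of Okonek~\cite{Oko79}. The conjecture holds in all Euclidean types by work of Paolini and Salvetti~\cite{PS21}, and a proof for all Artin groups has been announced in~\cite{OAI26}. Our subject is the stronger, metric statement.

\medskip

The proof in~\cite{Hae21} goes from local to global. The local models are orthoscheme complexes of lattices and of flag semilattices. Their injectivity rests on a long case analysis, which shows that a certain gluing of sectors of $\R^n$ is a lattice. The local-to-global theorem for Helly graphs of Chalopin, Chepoi, Hirai and Osajda~\cite{CCHO20} is then used three times: for semilattices, for a Cartan--Hadamard theorem, and for the thickening. The link conditions of~\cite{Hae22}, applied recently by Hoda and Huang~\cite{HH26}, build on these results. In type $\tA_{n-1}$ one may instead use the local-to-global theorem for lattices of Haettel and Huang~\cite{HH22}, which relies on Garside categories. For buildings of types $\tA_{n-1}$ and $\tC_n$, there are earlier results in~\cite{Hir20,CCHO20,CCGHO}. For Bruhat--Tits buildings of classical groups, there is a short argument using norms~\cite{Hae21b}.

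\medskip

We check the Helly property directly on the whole space. For a building, the proof takes half a page and is the same in all four types. Given a point and a ball, we move the point into the ball inside an apartment, changing each coordinate as little as possible. A retraction centred at the new point shows that it has not left any ball which meets the given one. This choice of centre is borrowed from the classical proof that buildings are CAT(0), and the criterion is a metric analogue of the dismantling of Helly graphs by Bandelt and Pesch~\cite{BP89}.

\medskip

For Deligne complexes, we use monotone maps from $\R$ to a lattice. Cornut~\cite{Cor17} studied such filtrations for modular lattices, with a CAT(0) metric. We give them the interleaving distance from persistent homology~\cite{CCGGO09}. Meets of filtrations are computed pointwise, so the case analysis disappears, and Haettel's observation that balls are order intervals~\cite[Theorem~2.1]{Hae21} applies at once. A first consequence is~\cite[Theorem~3.10]{Hae21}.

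\begin{mthm}[Haettel] \label{mthm:orthoscheme} (Theorem~\ref{thm:orthoscheme})
Bounded graded lattices have injective $\ell^\infty$ orthoscheme complexes.
\end{mthm}

We then take the lattice of arcs crossing an infinite punctured strip. Its periodic filtrations form the extended Deligne complex of type $\tA_{n-1}$, and the filtrations with infinite dihedral symmetry form the Deligne complex of type $\tC_n$. Several ideas here come from earlier work. In a punctured disk, the lattice of cut-curves is due to Bessis~\cite{Bes06} and to Crisp and McCammond (see~\cite[Section~5]{Hae21}), and we repeat their argument in the strip. Haettel and Huang~\cite[Section~5.6]{HH22} describe the complex of type $\tA_{n-1}$ by arcs, and use their lifts to the infinite cyclic cover to check a local lattice property. Fixed points of an involution are used to reach the other types in~\cite{Hae21b} and~\cite[Section~8]{Hae21}.

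\medskip

Besides textbook material on injective spaces, buildings and surfaces, our proof of Theorem~\ref{mthm:main} quotes two results: the finite intersection property for convex sets in CAT(0) spaces, and the description of the Artin group of type $B_n$ as a group of symmetric braids. We do not reprove the Cartan--Hadamard theorem of~\cite{Hae21}, which has other applications.

\medskip

Filtrations also give a short construction of the bicombings of~\cite[Theorem~8.1]{Hae21} in the Euclidean types.

\begin{mthm}[Haettel] \label{mthm:bicombing} (Theorem~\ref{thm:bicombing})
The Deligne complexes of types $\tA_{n-1}$ and $\tC_n$ carry a metric and a convex, consistent, reversible geodesic bicombing, both preserved by the Artin group.
\end{mthm}

\subsection*{Structure of the article}

Section~\ref{sec:review} contains the definitions, and reduces the statement about thickenings to injectivity. Section~\ref{sec:buildings} treats buildings. We study filtrations in Section~\ref{sec:filtrations} and cut-curves in Section~\ref{sec:curves}, and combine them in Section~\ref{sec:deligne} to finish the proof of Theorem~\ref{mthm:main}. Section~\ref{sec:bicombings} is devoted to Theorem~\ref{mthm:bicombing}.

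\section{Review of injective spaces, thickenings and Deligne complexes} \label{sec:review}

\subsection{Injective metric spaces}

All balls are closed. A non-empty metric space is \emph{injective} if balls $B(x_i,r_i)$ have a common point whenever $d(x_i,x_j) \leq r_i+r_j$ for all $i,j$. Such a space is geodesic and contractible (see~\cite{Lan13}), and it follows from the definition that its balls are injective. We include the proof of the following case of~\cite[Proposition~1.2]{Lan13}.

\begin{lem} \label{lem:fixed}
If an isometry of an injective space has a fixed point, then its fixed point set is injective.
\end{lem}

\begin{proof}
Let the $x_i$ be fixed points, with $d(x_i,x_j) \leq r_i+r_j$. Set
$$Z_0=\bigcap_i B(x_i,r_i), \qquad Z_{k+1}=Z_k \cap \bigcap_{z \in Z_k} B\big(z,\tfrac12 \diam Z_k\big).$$
By induction, the balls defining $Z_k$ pairwise intersect, so $Z_k$ is non-empty. It is invariant, and $\diam Z_{k+1} \leq \frac12 \diam Z_k$. By injectivity again, $\bigcap_k Z_k$ is non-empty. It is a single point of $Z_0$, which is therefore fixed.
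\end{proof}

\subsection{Orthoscheme complexes and their thickenings}

Let $X$ be a connected finite-dimensional simplicial complex, with compatible total orders on the vertices of its simplices. Identify a simplex $v_0<\dots<v_k$ with the \emph{orthosimplex} $\{1 \geq u_1 \geq \dots \geq u_k \geq 0\}$ of $(\R^k,\ell^\infty)$, by sending $v_j$ to the sum of the first $j$ basis vectors. With the resulting length metric $d$, we call $X$ an \emph{$\ell^\infty$ orthoscheme complex}. The orthoscheme complex $|L|$ of a bounded graded lattice $L$ has the chains of $L$ as simplices.

The \emph{thickening} of $X$ is the graph on the vertices of $X$ in which distinct vertices $x,y$ are adjacent if, for some $a$ and $b$, both $a \leq x \leq b$ and $a \leq y \leq b$ are (possibly degenerate) ordered triangles. A connected graph is \emph{Helly} if pairwise intersecting combinatorial balls always have a common vertex.

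\begin{lem} \label{lem:thickening}
If an $\ell^\infty$ orthoscheme complex is injective, and distances between its vertices are integers, then its thickening is a Helly graph.
\end{lem}

\begin{proof}
We first check that distinct vertices $x,y$ are adjacent in the thickening if and only if $d(x,y) \leq 1$. If they are adjacent, both are within $\frac12$ of the midpoint of $[a,b]$.

Conversely, suppose that $d(x,y) \leq 1$. Let $m$ be the midpoint of a geodesic from $x$ to $y$, and let $a,b$ be the first and last vertices of the smallest simplex containing $m$. For $p$ in the closed star of $x$, let $\alpha$ and $\beta$ be the total barycentric weights of $p$ on the vertices below $x$ and above $x$. Inside a simplex, the distance from $x$ to $p$ is $\max(\alpha,\beta)$. This is at least $\frac12$ on the link of $x$, where $\alpha+\beta=1$. Hence $m$ lies in the closed star of $x$, and has $\alpha,\beta \leq \frac12$. It follows that $a \leq x \leq b$ is an ordered triangle, and the same holds for $y$.

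Now take vertices $x_i$ and integers $r_i \geq 0$ with $d(x_i,x_j) \leq r_i+r_j$, and a point $p \in \bigcap_i B(x_i,r_i)$. Rounding the coordinates of $p$ gives a vertex $v$ with $d(v,p) \leq \frac12$. The integer $d(v,x_i)$ is at most $r_i+\frac12$, hence at most $r_i$. So the balls have a common vertex. The case of two balls shows, by induction, that $d$ agrees on vertices with the combinatorial distance of the thickening. The general case is then the Helly property.
\end{proof}

\subsection{Coxeter complexes and Deligne complexes} \label{sec:models}

Fix $n \geq 2$. We treat two cases in parallel, called type $A$ and type $C$, in which we set respectively
$$K=\{x \in \R^n \mid x_1 \leq \dots \leq x_n \leq x_1+1\}, \qquad K=\{x \in \R^n \mid 0 \leq x_1 \leq \dots \leq x_n \leq 1\}.$$
The reflections in the facets of $K$ generate a Coxeter group $W$ of type $\tA_{n-1}$, respectively $\tC_n$. This group preserves the $\ell^\infty$ metric, and a triangulation of $\R^n$ by orthosimplices with vertex set $\Z^n$. In type $A$, the triangulation is cut out by the hyperplanes $x_i \in \Z$ and $x_i-x_j \in \Z$, and vertices are ordered by the sum of their coordinates. In type $C$, it is cut out by $x_i \in \Z$ and $x_i \pm x_j \in 2\Z$, and vertices are ordered by their number of odd coordinates.

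We identify $x \in K$ with the nondecreasing sequence $(x_k)_{k \in \Z}$ extending it by
\begin{equation} \label{eq:sequences}
x_{k+n}=x_k+1 \ \text{ in type } A, \qquad x_{k+2n}=x_k+2 \text{ and } x_{1-k}=-x_k \ \text{ in type } C.
\end{equation}
Every nondecreasing sequence satisfying~\eqref{eq:sequences} arises in this way, and the $\ell^\infty$ distance is unchanged.

Let $\Gamma$ be the group of isometries of $\C$ generated by $T:z \mapsto z+n$ in type $A$, and by $T:z \mapsto z+2n$ and $z \mapsto -z$ in type $C$. The \emph{label} of an integer is its $\Gamma$-orbit. The set $S$ of labels is $\Z/n\Z$ in type $A$, and $\{0,\dots,n\}$ in type $C$. The equation $x_k=x_{k+1}$ depends only on the label of $k$, and in this way $S$ indexes the facets of $K$. For $x \in K$, let $I(x) \subsetneq S$ be the set of labels of the facets containing $x$.

The Artin group $A$ has generators $(s_i)_{i \in S}$. Generators with non-consecutive labels commute. Those with consecutive labels satisfy $sts=tst$, with two exceptions: in type $C$ the pairs $\{0,1\}$ and $\{n-1,n\}$ satisfy $stst=tsts$, and in type $\tA_1$ there is no relation. Write $A_I$ for the subgroup generated by $(s_i)_{i \in I}$, and set
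\begin{equation} \label{eq:deligne}
X=(A \times K)/\!\sim, \quad \text{where } (g,x) \sim (h,x) \text{ if } g^{-1}h \in A_{I(x)}.
\end{equation}
In type $C$, this is the \emph{Deligne complex}. In type $A$, it is the \emph{extended Deligne complex}, and the Deligne complex is its quotient by the translations along $(1,\dots,1)$. The triangulation of $K$ makes $X$ an $\ell^\infty$ orthoscheme complex. It is connected because the $s_i$ generate $A$.

\section{Euclidean buildings} \label{sec:buildings}

In this section, $X$ is a Euclidean building of type $\tB_n$, $\tC_n$ or $\tD_n$, or a building of \emph{extended type} $\tA_{n-1}$, that is, the product of a building of type $\tA_{n-1}$ with $\R$. The Weyl groups of types $\tB_n$ and $\tD_n$ are reflection subgroups of the Weyl group of type $\tC_n$. So in every case the apartments are identified with $\R^n$, up to elements of one of the two groups $W$ above. This makes $X$ an $\ell^\infty$ orthoscheme complex.

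We use the following standard facts~\cite[Sections~4.4 and~11.2]{AB08}. Any two simplices lie in an apartment. Given a chamber of an apartment $\Sigma$, there is a retraction $\rho:X \to \Sigma$ which is a type-preserving isomorphism on each apartment containing that chamber. The piecewise $\ell^2$ metric $d_2$ is complete and CAT(0), and its geodesics are the straight segments in apartments. In extended type, these facts follow by taking the product with $\R$.

Since $\rho$ is isometric on simplices, it is $1$-Lipschitz for $d$. Hence $d$ restricts to the $\ell^\infty$ metric on each apartment, and $\rho$ preserves distances to points of the chosen chamber.

\begin{lem} \label{lem:move}
Let $x,y \in X$ and $r \geq 0$. There exists $p \in B(y,r)$ such that
$$\forall z \in X, \quad d(p,z) \leq \max\big(d(x,z),\,d(y,z)-r\big).$$
\end{lem}

\begin{proof}
Choose an apartment $\Sigma \simeq \R^n$ containing $x$ and $y$. Define $p \in \Sigma$ by letting $p_i$ be the point of $[y_i-r,y_i+r]$ closest to $x_i$. For every $t \in \R$, we have
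$$|p_i-t| \leq \max\big(|x_i-t|,\,|y_i-t|-r\big).$$
Indeed, this is clear if $p_i=x_i$. Otherwise we may assume that $x_i>p_i=y_i+r$, and we use the first term for $t \leq p_i$ and the second for $t \geq p_i$. This proves the inequality for $z \in \Sigma$.

For arbitrary $z$, let $\rho$ be the retraction onto $\Sigma$ centred at a chamber containing $p$. Replacing $z$ by $\rho(z)$ preserves the left-hand side, and does not increase the right-hand side.
\end{proof}

\begin{thm} \label{thm:buildings}
The building $X$ is injective, and its thickening is a Helly graph.
\end{thm}

\begin{proof}
Consider balls $B(z_i,r_i)$ with $d(z_i,z_j) \leq r_i+r_j$. Suppose that $x$ belongs to some of them, and apply Lemma~\ref{lem:move} with $y=z_j$ and $r=r_j$. The point $p$ belongs to the same balls, and also to $B(z_j,r_j)$. By induction, every finite subfamily has a common point.

Since $d \leq d_2 \leq \sqrt{n}\,d$, the balls are closed and bounded for $d_2$. They are also convex. Indeed, let $p$ lie on a straight segment $[x,y]$ in an apartment $\Sigma$, and retract onto $\Sigma$ from a chamber containing $p$. By convexity of the norm,
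$$d(p,z)=\|p-\rho(z)\|_\infty \leq \max\big(\|x-\rho(z)\|_\infty,\|y-\rho(z)\|_\infty\big) \leq \max\big(d(x,z),d(y,z)\big).$$
In a complete CAT(0) space, a family of bounded closed convex sets has a common point as soon as each finite subfamily has one~\cite[Theorem~14]{Mon06}. So $X$ is injective.

Two vertices are integer points of a common apartment, so Lemma~\ref{lem:thickening} applies.
\end{proof}

\section{The filtrations of a lattice} \label{sec:filtrations}

Let $L$ be a lattice, with a strictly increasing function $\rk$ from $L$ onto $\{0,\dots,n\}$ or onto $\Z$.

\begin{defi}
A \emph{filtration} is a nondecreasing map $F:\R \to L$ which is right-continuous: for each $t$, it is constant on some interval $[t,t+\varepsilon)$. We order filtrations pointwise, and write $F+r$ for the \emph{shift} $t \mapsto F(t+r)$. The \emph{interleaving distance} is
$$d(F,G)=\inf\{r \geq 0 \mid F-r \leq G \leq F+r\} \in [0,\infty].$$
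\end{defi}

Because of the rank function, a filtration has finitely many jumps in each bounded interval. By right-continuity, the infimum is attained when it is finite. So $d$ is a metric, except that it may be infinite.

\begin{exe}
Let $L$ be the lattice of subsets of $\{1,\dots,n\}$. A point $x \in \R^n$ defines the filtration $t \mapsto \{i \mid x_i \leq t\}$, and the interleaving distance is the $\ell^\infty$ distance.
\end{exe}

\begin{lem} \label{lem:meet}
A non-empty family of filtrations $(F_i)$ with a lower bound has a pointwise meet, and this meet is a filtration.
\end{lem}

\begin{proof}
Fix $t$. The ranks of the meets of finitely many $F_i(t)$ are bounded below. A finite meet of minimal rank is below every $F_i(t)$, so it is the meet $H(t)$ of the whole family. The map $H$ is nondecreasing. The finitely many filtrations used at $t$ are constant on some $[t,t+\varepsilon)$, so $H \leq H(t)$ on that interval, and $H$ is right-continuous.
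\end{proof}

Call a non-empty set $M$ of filtrations \emph{stable} if $d$ is finite on $M$, and $M$ is closed under shifts and under meets of non-empty families with a lower bound in $M$.

\begin{pro} \label{pro:stable}
Every stable set of filtrations is injective.
\end{pro}

\begin{proof}
If $d(F_i,F_j) \leq r_i+r_j$ for all $i,j$, then $F_j-r_j \leq F_i+r_i$. So $H=\bigwedge_i (F_i+r_i)$ belongs to the set, and $F_j-r_j \leq H \leq F_j+r_j$ for every $j$.
\end{proof}

We now compare $d$ with a piecewise $\ell^\infty$ metric. A \emph{flag} is a chain $c$ of $L$ with one element $c_k$ of each rank $k$. Let $x$ be a nondecreasing real sequence. If the set of ranks is $\Z$, we take $x$ indexed by $\Z$ and unbounded in both directions. Otherwise we take $x=(x_1,\dots,x_n)$, with the convention $x_0=-\infty$ and $x_{n+1}=+\infty$. Let $[c,x]$ be the filtration equal to $c_k$ for $x_k \leq t<x_{k+1}$. Its rank at $t$ is at least $k$ exactly when $t \geq x_k$. Therefore
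\begin{gather}
[c,x]=[c',y] \iff x=y, \text{ and } c_k=c'_k \text{ whenever } x_k<x_{k+1}, \label{eq:gluing} \\
d([c,x],[c,y])=\sup_k |x_k-y_k|. \label{eq:cell}
\end{gather}

Let $K$ be one of the two sets of sequences of Section~\ref{sec:models} or, in rank $n$, the orthosimplex $\{0 \leq x_1 \leq \dots \leq x_n \leq 1\}$. For a set $\mathcal F$ of flags, let
$$Y(\mathcal F)=\{[c,x] \mid c \in \mathcal F,\ x \in K\}.$$
By~\eqref{eq:gluing}, this is a complex made of one copy of $K$ for each flag, glued along faces. We call these copies \emph{cells}.

\begin{lem} \label{lem:length}
If $(Y(\mathcal F),d)$ is geodesic, then $d$ is the piecewise $\ell^\infty$ length metric.
\end{lem}

\begin{proof}
By~\eqref{eq:cell} and the triangle inequality, $d$ is at most the length metric.

Let $F \in Y(\mathcal F)$. Its set of jumps is finite or periodic, so there is $\varepsilon>0$ such that each value of $F$ is taken on a whole interval $[t-\varepsilon,t+\varepsilon]$. If $d(F,G) \leq \varepsilon$, then $F(t-\varepsilon) \leq G(t) \leq F(t+\varepsilon)$, so $G$ takes every value of $F$. Hence each cell containing $G$ contains $F$. By compactness, a geodesic for $d$ can thus be subdivided so that consecutive points share a cell. By~\eqref{eq:cell}, the length metric is at most $d$.
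\end{proof}

\begin{thm} \label{thm:orthoscheme}
If $L$ is a bounded graded lattice, then $|L|$ is injective.
\end{thm}

\begin{proof}
The filtrations taking both values $0$ and $1$ form a stable set, which is injective. Consider its ball of radius $\frac12$ around the filtration which jumps from $0$ to $1$ at $t=\frac12$. This ball consists of the filtrations equal to $0$ for $t<0$ and to $1$ for $t \geq 1$. So it equals $Y(\mathcal F)$, where $\mathcal F$ is the set of all flags. It is injective, hence geodesic. By Lemma~\ref{lem:length}, the coordinates $u_k=1-x_k$ identify it isometrically with $|L|$.
\end{proof}

\section{The lattice of cut-curves in a strip} \label{sec:curves}

\subsection{The lattice property}

Let $\Omega=\{z \in \C \mid |\operatorname{Im} z| \leq 1\} \setminus (\Z+\frac12)$. A \emph{cut-curve} is a properly embedded arc joining the two boundary lines of $\Omega$. From now on, $L$ is the set of isotopy classes of cut-curves, where endpoints may slide along the boundary. For $k \in \Z$, let $\ell_k$ be the vertical cut-curve through $k$.

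Write $c \leq c'$ if $c$ and $c'$ have disjoint representatives with $c$ on the left. Define $\rk(c)$ so that, for large $m$, there are $m+\rk(c)$ punctures between $\ell_{-m}$ and $c$. Thus $\rk(\ell_k)=k$. Disjoint cut-curves with no puncture between them are isotopic, so $\rk$ is strictly increasing. The translation $z \mapsto z+1$ preserves $\leq$ and adds $1$ to the rank. The half-turn $z \mapsto -z$ reverses $\leq$ and changes the sign of the rank.

Identify $\Omega \cap ([0,\frac12] \times [0,1])$ with a hyperbolic quadrilateral having three right angles and one ideal vertex, and extend by reflections. This gives $\Omega$ a complete hyperbolic metric with geodesic boundary, invariant under $z \mapsto \pm z+m$ for $m \in \Z$, in which the $\ell_k$ are geodesics. Each class in $L$ has a unique geodesic representative orthogonal to the boundary. If two distinct classes have disjoint representatives, then their geodesic representatives are disjoint. (Apply~\cite[Section~1.2]{FM12} to the double of the part of $\Omega$ between $\ell_{-m}$ and $\ell_m$, for large $m$.) So the relation $\leq$ can be read on geodesic representatives, and it is a partial order.

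\begin{pro} \label{pro:lattice}
The poset $L$ is a lattice.
\end{pro}

\begin{proof}
We follow Bessis and Crisp--McCammond. Let $c,c'$ be incomparable geodesic cut-curves. They cross, so $c \cup c'$ is a finite connected graph. Let $R$ be the component of $\Omega \setminus (c \cup c')$ which is unbounded on the left. It meets each boundary line in a half-line. The frontier in $R$ of a thin regular neighbourhood of $c \cup c'$ is therefore a cut-curve $e$, and $e \leq c,c'$.

A geodesic cut-curve $b \leq c,c'$ is disjoint from $c \cup c'$ and on its left, so it lies in $R$. If the neighbourhood is thin enough, $b$ is on the left of $e$. Hence $e=c \wedge c'$. Joins are obtained by applying the half-turn.
\end{proof}

\subsection{Invariant flags}

The group $\Gamma$ of Section~\ref{sec:models} acts on $L$. A flag $c$ is \emph{invariant} if it is preserved by $\Gamma$, so that $\gamma(c_k)=c_{\gamma(k)}$ for all $\gamma \in \Gamma$. The flag $\ell=(\ell_k)$ is invariant.

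\begin{lem} \label{lem:extension}
Every non-empty $\Gamma$-invariant chain of $L$ lies in an invariant flag.
\end{lem}

\begin{proof}
The geodesic representatives form a $\Gamma$-invariant family of disjoint arcs, which cut $\Omega$ into disks with finitely many punctures. Suppose that one such disk $D$ has at least two punctures. We claim that $D$ contains a cut-curve which has punctures of $D$ on both sides and is preserved by the stabilizer of $D$ in $\Gamma$.

This is clear if the stabilizer is trivial. Otherwise it is generated by a half-turn, whose centre is an interior point of $D$ and is not a puncture. In the quotient disk, join the image of the centre to the image of $D \cap \partial\Omega$ by an arc avoiding the punctures. Its preimage is a cut-curve whose two sides are exchanged by the half-turn, which proves the claim.

Add the orbit of this curve to the family, and repeat. Each step adds a new label to the set of ranks, so the process stops. At that point every disk has one puncture, and the chain is a flag.
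\end{proof}

Let $\tau_k$ be the positive half-twist exchanging the punctures $k \pm \frac12$, supported between $\ell_{k-1}$ and $\ell_{k+1}$. We use two classical facts.
\begin{itemize}
\item[(a)] Let $D$ be the rectangle between $\ell_a$ and $\ell_b$. Its mapping class group $\MCG(D)$, relative to the boundary, is the braid group with standard generators $\tau_{a+1},\dots,\tau_{b-1}$ (see~\cite[Chapter~9]{FM12}).
\item[(b)] In the braid group generated by $\tau_{-m},\dots,\tau_m$, the subgroup fixed by the automorphism $\tau_k \mapsto \tau_{-k}$ is the Artin group of type $B_{m+1}$. Its standard generators are $\tau_0,\tau_1\tau_{-1},\dots,\tau_m\tau_{-m}$, with the relation of length $4$ between the first two (see~\cite{Mic99} and~\cite[Theorem~4]{Cri00}).
\end{itemize}

For $i \in S$, let $h_i$ be the product of all the $\tau_k$ such that $k$ has label $i$. Distinct integers with the same label differ by at least $2$, so $h_i$ is a well-defined mapping class of $\Omega$. Its action on $L$ preserves the order and the rank, and commutes with $\Gamma$.

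\begin{lem} \label{lem:transitive}
Sending $s_i$ to $h_i$ defines an action of $A$ on $L$. For every $I \subsetneq S$, the subgroup $A_I$ acts simply transitively on the set $\mathcal F_I$ of invariant flags $c$ such that $c_k=\ell_k$ whenever the label of $k$ is not in $I$.
\end{lem}

\begin{proof}
Let $D$ be as in (a). We first note that $\MCG(D)$ acts simply transitively on the chains $\ell_a<c_{a+1}<\dots<c_{b-1}<\ell_b$. Such a chain cuts $D$ into once-punctured disks. After sliding endpoints, it is thus the image of the vertical chain under a homeomorphism of $D$ fixing $\partial D$. Next, suppose that $g \in \MCG(D)$ fixes the class of each $\ell_k$. The boundary lines of $\Omega$ are contractible and $\Omega$ retracts onto $D$, so $g(\ell_k)$ is homotopic to $\ell_k$ in $D$ with fixed endpoints. Then $g=1$ by the Alexander method~\cite[Section~2.3]{FM12}.

Now cut $\Omega$ into rectangles $D$ along the $\ell_k$ whose label is not in $I$. The group $G=\prod_D \MCG(D)$ acts simply transitively on the flags containing these curves. Since $\Gamma$ preserves orientation, it acts on $G$ by conjugation with $\gamma\tau_k\gamma^{-1}=\tau_{\gamma(k)}$. It sends the flag $g\ell$ to $\gamma g\gamma^{-1}\ell$. So the fixed subgroup $G^\Gamma$ acts simply transitively on $\mathcal F_I$.

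The group $G^\Gamma$ has one factor for each orbit of rectangles $D$, namely the subgroup of $\MCG(D)$ fixed by the stabilizer of $D$. The orbits of rectangles with at least two punctures correspond to the components of the Dynkin subdiagram spanned by $I$. The stabilizer is trivial, except in type $C$ for a component containing $0$ or $n$, where it is generated by a half-turn. By (a) and (b), $G^\Gamma$ is the Artin group of this subdiagram, with standard generators $(h_i)_{i \in I}$.

Each defining relation of $A$ involves a proper subset of $S$, so the $h_i$ define an action of $A$. The simply transitive action of $G^\Gamma$ on $\mathcal F_I$ factors through its quotient $A_I$, which therefore also acts simply transitively.
\end{proof}

\section{Application to the Deligne complexes} \label{sec:deligne}

Let $p=1$ in type $A$ and $p=2$ in type $C$. With $T \in \Gamma$ as in Section~\ref{sec:models}, consider the periodic filtrations of the lattice of cut-curves:
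$$M=\{F \mid \forall t \in \R,\ F(t+p)=T(F(t))\}.$$
Write $-c$ for the image of a cut-curve $c$ under $z \mapsto -z$. For $F \in M$, let $\iota F \in M$ be the filtration which agrees with $t \mapsto -F(-t)$ away from its jumps. We set
$$Y=M \ \text{ in type } A, \qquad Y=\{F \in M \mid \iota F=F\} \ \text{ in type } C.$$

\begin{pro} \label{pro:model}
The space $Y$ is injective. It equals the complex $Y(\mathcal F)$, where $\mathcal F$ is the set of invariant flags, and $d$ is its piecewise $\ell^\infty$ length metric.
\end{pro}

\begin{proof}
The values of any $F \in Y$ form a $\Gamma$-invariant chain. By Lemma~\ref{lem:extension}, we have $F=[c,x]$ for an invariant flag $c$. For such a flag, $[c,x]$ lies in $M$ if and only if $x_{k+pn}=x_k+p$ for all $k$. In type $C$, we also have $\iota[c,x]=[c,x']$ with $x'_{1-k}=-x_k$. So $[c,x] \in Y$ if and only if $x$ satisfies~\eqref{eq:sequences}, and $Y=Y(\mathcal F)$.

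The set $M$ is closed under shifts and meets, because $T$ is an automorphism of $L$. Given $F,G \in M$, compactness of cut-curves gives $m \geq 0$ such that $F(p) \leq T^m(G(0))=G(mp)$. Then $F \leq G+mp$ on $[0,p]$, and hence everywhere by periodicity. So $d$ is finite on $M$, and $M$ is injective by Proposition~\ref{pro:stable}.

The involution $\iota$ reverses the order and satisfies $\iota(F+r)=\iota F-r$, so it is an isometry. By Lemma~\ref{lem:fixed}, $Y$ is injective in type $C$ as well. In particular $Y$ is geodesic, and Lemma~\ref{lem:length} applies.
\end{proof}

\begin{thm} \label{thm:deligne}
Let $X$ be the extended Deligne complex of type $\tA_{n-1}$ or the Deligne complex of type $\tC_n$. The map $\Phi:(g,x) \mapsto [g\ell,x]$ is an isometry from $X$ onto $Y$. Consequently, $X$ is injective and its thickening is a Helly graph.
\end{thm}

\begin{proof}
By~\eqref{eq:gluing}, the cells of $Y$ containing $[\ell,x]$ are indexed by $\mathcal F_{I(x)}$. By~\eqref{eq:deligne}, the copies of $K$ in $X$ containing $(1,x)$ are indexed by $A_{I(x)}$. So Lemma~\ref{lem:transitive} shows that the equivariant map $\Phi$ is well defined, and matches these two sets of cells bijectively.

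These cells are glued in the same way on both sides. Indeed, let $g,h \in A_{I(x)}$, and let $y \in K$ satisfy $I(y) \subset I(x)$. Then
$$[g\ell,y]=[h\ell,y] \iff g^{-1}h\ell \in \mathcal F_{I(y)}=A_{I(y)}\ell \iff g^{-1}h \in A_{I(y)},$$
where the last step uses the freeness of the action of $A_{I(x)}$. By equivariance, $\Phi$ maps the open star of every face of $X$ isomorphically onto the open star of its image. So $\Phi$ is a covering map.

The complex $X$ is connected, and $Y$ is contractible because it is injective. Hence $\Phi$ is an isomorphism of complexes. It is isometric on each cell, so it is an isometry by Proposition~\ref{pro:model}.

Vertices of $X$ correspond to filtrations which jump only at integers. For two such filtrations, $F \leq G+r$ implies $F \leq G+\lfloor r \rfloor$. So their distance is an integer, and Lemma~\ref{lem:thickening} applies.
\end{proof}

This completes the proof of Theorem~\ref{mthm:main}.

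\begin{cor}[Okonek]
Artin groups of types $\tA_{n-1}$ and $\tC_n$ satisfy the $K(\pi,1)$ conjecture.
\end{cor}

\begin{proof}
By~\cite[Theorem~1.5.1]{CD95}, the conjecture is equivalent to the contractibility of the Deligne complex. The contractible space $X$ is the Deligne complex or its product with $\R$.
\end{proof}

\section{Bicombings on the Deligne complexes} \label{sec:bicombings}

A \emph{geodesic bicombing} chooses a constant speed geodesic $\sigma_{xy}:[0,1] \to X$ from $x$ to $y$, for all points $x,y$. It is \emph{reversible} if $\sigma_{yx}(s)=\sigma_{xy}(1-s)$. It is \emph{consistent} if each subpath of a chosen geodesic, affinely reparametrized, is a chosen geodesic. It is \emph{convex} if all the functions $s \mapsto d(\sigma_{xy}(s),\sigma_{x'y'}(s))$ are convex.

Suppose that a consistent choice of paths has $\sigma_{xx}$ constant and satisfies
\begin{equation} \label{eq:conical}
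d(\sigma_{xy}(s),\sigma_{x'y'}(s)) \leq (1-s)\,d(x,x')+s\,d(y,y').
\end{equation}
Comparison with $\sigma_{xx}$ and $\sigma_{yy}$ shows that $\sigma_{xy}(s)$ is at distances $s\,d(x,y)$ from $x$ and $(1-s)\,d(x,y)$ from $y$. Applying this and~\eqref{eq:conical} to subpaths, we see that $\sigma$ is a convex geodesic bicombing.

\medskip

As in~\cite[Section~3]{Hae21}, for $F,G \in M$ we set $\delta(F,G)=\min\{r \in \R \mid F \leq G+r\}$. Filtrations in $M$ are not constant, so $F \leq F+r$ forces $r \geq 0$. It follows that $\delta$ is finite and that $\delta(F,G)+\delta(G,F) \geq 0$. We have $d(F,G)=\max(\delta(F,G),\delta(G,F))$, and
$$\delta(F,G+r)=\delta(F,G)-r, \qquad \delta\Big(F,\bigwedge_i G_i\Big)=\sup_i \delta(F,G_i).$$
We construct geodesics by Perron's method, as is done for K\"ahler potentials (see~\cite{Ber15}).

\begin{pro} \label{pro:perron}
The space $M$ has an $A$-equivariant convex, consistent, reversible geodesic bicombing $\sigma$ such that
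\begin{equation} \label{eq:delta}
\delta(\sigma_{FG}(s),\sigma_{F'G'}(s)) \leq (1-s)\,\delta(F,F')+s\,\delta(G,G').
\end{equation}
\end{pro}

\begin{proof}
Call a map $\alpha:[0,1] \to M$ \emph{admissible} if $s \mapsto \delta(E,\alpha(s))$ is convex for every $E \in M$. By the two formulas above, admissibility is preserved by meets, and by shifting by an affine function of $s$. An \emph{upper path} for $(F,G)$ is an admissible map with $\alpha(0) \geq F$ and $\alpha(1) \geq G$.

With $r=d(F,G)$, the maps $s \mapsto F+sr$ and $s \mapsto G+(1-s)r$ are upper paths. If $E \leq F,G$, every upper path satisfies $\delta(E,\alpha(s)) \leq 0$ by convexity, that is, $E \leq \alpha(s)$. So the meet $\sigma_{FG}$ of all upper paths exists, and it is the least upper path. It goes from $F$ to $G$, and $\sigma_{FF}$ is constant. The construction is reversible and $A$-equivariant.

The map $s \mapsto \sigma_{F'G'}(s)+(1-s)\delta(F,F')+s\delta(G,G')$ is an upper path for $(F,G)$. This gives~\eqref{eq:delta}, and hence~\eqref{eq:conical}.

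It remains to prove consistency. Let $\alpha=\sigma_{FG}$ and $0 \leq a<b \leq 1$, and let $\beta$ be the path $\sigma_{\alpha(a)\alpha(b)}$ reparametrized on $[a,b]$. By minimality of $\beta$, we have $\beta \leq \alpha$ on $[a,b]$. So for every $E$, the convex function $\delta(E,\beta(\cdot))$ is at least $\delta(E,\alpha(\cdot))$ on $[a,b]$, with equality at $a$ and $b$. Replacing a convex function on $[a,b]$ by a larger convex function with the same end values preserves convexity: the right slope at $a$ can only increase, and the left slope at $b$ can only decrease. Thus replacing $\alpha$ by $\beta$ on $[a,b]$ gives an upper path for $(F,G)$. By minimality of $\alpha$, we get $\alpha=\beta$ on $[a,b]$.
\end{proof}

\begin{thm} \label{thm:bicombing}
The Deligne complex of type $\tA_{n-1}$, with the quotient metric from the extended complex, and the Deligne complex of type $\tC_n$, with its $\ell^\infty$ metric, have $A$-equivariant convex, consistent, reversible geodesic bicombings.
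\end{thm}

\begin{proof}
In type $A$, Theorem~\ref{thm:deligne} identifies the Deligne complex with the quotient of $M$ by the shifts. The quotient metric is
$$\inf_{r \in \R} d(F,G+r)=\tfrac12\big(\delta(F,G)+\delta(G,F)\big).$$
Averaging~\eqref{eq:delta} with the same inequality for the exchanged pairs gives~\eqref{eq:conical} for this metric. In particular, $\sigma$ descends to the quotient. It remains consistent and reversible there, so it is a convex geodesic bicombing.

In type $C$, we conclude as in~\cite{Hae21} by a uniqueness theorem of Descombes and Lang: an injective space whose compact subsets have bounded topological dimension has at most one convex geodesic bicombing (see~\cite[Theorem~1.2]{DL15} and the paragraph after it). Up to scaling, $M$ is the extended Deligne complex of type $\tA_{2n-1}$, which is injective and has dimension $2n$. So $\sigma$ is equivariant under $\iota$, and it restricts to the fixed point set $Y$, which is the Deligne complex.
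\end{proof}

\end{document}
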